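\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\loss}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\textbf{Self-Labelling Latent Spaces for Optimal Autoencoders}}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bfseries\boldmath
Dirichlet latent spaces were proposed to let autoencoders tag anomalous jets of both higher and lower complexity, but they come without a guarantee. We construct a latent space whose class label must be recoverable from the decoded jet, and prove that it reaches the Neyman--Pearson optimum in both directions from one unlabelled sample. The proof covers conditionally independent emissions and polynomially separated classes, with unknown, nonparametric variation inside each class. For $N$ jets, $d$ pixels and a signal fraction $f$, the AUC deficit is of order $\sqrt d/(f\sqrt N)$ up to logarithms. No method has a better worst-case rate, even if it knows the background exactly. All results are analytic.}

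\tableofcontents

%======================================================================
\section{Introduction}

An anomaly search at the LHC should not depend on whether new physics looks more or less complicated than the background. Autoencoders that rank jets by their reconstruction error~\cite{Heimel,Farina} violate this requirement. They find top jets among QCD jets, but fail in the reverse direction~\cite{Finke}.

Dillon, Plehn, Sauer and Sorrenson~\cite{DVAE} addressed this with a Dirichlet variational autoencoder (DVAE), which is trained on an unlabelled mixture and classifies in latent space. With three latent components they found an AUC of $0.91$ for anomalous QCD jets, although the best latent coordinate differed between the two directions. Their approach was followed by the normalized autoencoder (NAE)~\cite{Yoon,NAE}, whose score estimates the negative log-density of the training data. A recent study~\cite{NAEstat} reports NAE AUCs of $0.90$ for top tagging and $0.81$ for QCD tagging, against $0.97$ for a supervised network. For neither method do we know a guarantee that more data will close this gap.

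Methods with a guarantee need additional input. Classification without labels~\cite{CWoLa} needs two samples of different composition, and the idealized anomaly detector~\cite{CATHODE} needs a perfect background sample. Jet topics~\cite{Topics} and simplex demixing~\cite{Simplex} need several samples and pure anchor regions. For a single sample, InClass nets~\cite{InClass} assume that each class factorizes, and the Poisson mixtures of Ref.~\cite{Alvarez} assign one fixed rate to each class. Both exclude latent variation inside a class, which is the feature that led Ref.~\cite{DVAE} to enlarge its latent space.

Mixtures with such variation are studied in statistics. Well-separated components are identifiable, together with their Bayes classifier~\cite{Aragam}. However, for Gaussian noise and latent distributions on disjoint intervals, learning the components to accuracy $\epsilon$ takes $(1/\epsilon)^{\Theta(\log\log 1/\epsilon)}$ samples~\cite{Tai}. Closest to our setting, Chakraborty and Nguyen~\cite{Chakraborty} prove identifiability for additive noise and latent distributions on distinct, possibly intersecting affine spaces. Their rates concern a parametric subfamily in fixed dimension.

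We work with Poisson noise and require that a polynomial of the latent radiation pattern determines the class. This holds, for example, if the affine spaces are disjoint. Our central result is that the error on every class distribution is then \emph{linear} in the error on the unlabelled distribution, with a constant that does not depend on the number of pixels. It leads to an autoencoder that converges to the optimal supervised tagger at the best possible rate, up to logarithms. To our knowledge this is the first such guarantee for a single-sample jet tagger. It improves on the DVAE and on density scores within a stated jet model, and we report no numerical benchmarks.

In Section~\ref{sec:problem} we define the model and show that existing scores can fail in it, even with unlimited data. Section~\ref{sec:readout} introduces the new latent structure and proves the linear bound. In Section~\ref{sec:rvae} we build the network, derive its finite-sample performance and prove the matching lower bound. Section~\ref{sec:outlook} discusses the results and their limitations.

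%======================================================================
\section{The problem with rare jets}
\label{sec:problem}

\subsubsection*{Jet model}

We describe a jet by $x=(y,k)$. The image $k=(k_1,\dots,k_d)$ counts emissions in $d$ pixels, for instance in the primary Lund plane. The optional discrete variable $y$ collects any other information, such as binned hard substructure. Each jet also has two hidden properties, a class $c\in\{1,\dots,R\}$ and a radiation pattern $\Lambda\in[0,\infty)^d$. We write $|\Lambda|=\sum_i\Lambda_i$ and $|k|=\sum_ik_i$, and assume
\begin{equation}
p(k\,|\,c,y,\Lambda)=\Pois(k|\Lambda)=\prod_{i=1}^d e^{-\Lambda_i}\frac{\Lambda_i^{k_i}}{k_i!},
\qquad |\Lambda|\le n,
\label{eq:model}
\end{equation}
for some $n\geq1$. We call any joint distribution of $(c,y,\Lambda,k)$ that satisfies Eq.~\eqref{eq:model} a \emph{labelled model}.

Independent primary emissions are the leading-logarithmic description of QCD radiation~\cite{Frye,Lund}. They also give the variable-multiplicity version of the multinomial mixture behind the DVAE. The distribution of $(c,y,\Lambda)$ is left free, so the observed pixels can be strongly correlated within a class.

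The data density is $p=\sum_cf_cp_c$, with class fractions $f_c$ and class densities $p_c$. Angle brackets denote averages, and $\av{\cdot}_c$ is the average within class $c$. The ROC curve $\epsilon_S(\epsilon_B)$ of a score is defined with ties broken at random. By the Neyman--Pearson lemma, no score can exceed the curve $\epsilon_S^*$ and the area $\AUC^*$ of the likelihood ratio.

For the rest of this section we drop $y$ and take two classes with fixed, strictly positive patterns $\Lambda_B$ and $\Lambda_S$. The signal fraction is $f<1/2$.

\subsubsection*{Dirichlet tagging}

The DVAE encodes a jet as a distribution $q(r|k)$ on a simplex with a fixed prior $p(r)$. It decodes $r$ into a softmax image $\pi(r)$. For input images $k/n$ its loss is
\begin{equation}
\loss_\text{DVAE}=\av{-\av{\sum_i\frac{k_i}{n}\log\pi_i(r)}_{q(r|k)}+\beta\,D_\text{KL}\big(q(r|k),p(r)\big)}_{p(k)} .
\label{eq:dvae}
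\end{equation}
Posterior collapse is a known problem of VAEs~\cite{Lucas}. Here it occurs exactly once the signal is rare enough.

\begin{proposition}\label{prop:dvae}
Let $\bar\Lambda=(1-f)\Lambda_B+f\Lambda_S$ and suppose that
\[
\beta n\ge2
\qquad\text{and}\qquad
\chi^2\equiv\sum_i\frac{(\Lambda_{S,i}-\Lambda_{B,i})^2}{\bar\Lambda_i}<2\log\frac{1-f}{f}.
\]
For every latent dimension and every prior, each global minimum of Eq.~\eqref{eq:dvae} has $q(r|k)=p(r)$. Every latent score then has $\AUC=1/2$.
\end{proposition}

\begin{proof}
Let $\loss_0$ be the loss for $q(r|k)=p(r)$ and the constant decoder $\bar\pi=\bar\Lambda/|\bar\Lambda|$, which the DVAE can realize. For a general decoder set $b=\beta n$ and $v_i(r)=(\pi_i(r)/\bar\pi_i)^{1/b}-1$. The Gibbs variational inequality for $q$, followed by Jensen's inequality for the average over $k$, gives
\begin{equation}
\loss_\text{DVAE}-\loss_0\ge-\beta\log\av{G(r)}_{p(r)},
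\qquad
G=\Big\langle\prod_i(1+v_i)^{k_i}\Big\rangle_{p(k)}=(1-f)e^{\Lambda_B\cdot v}+fe^{\Lambda_S\cdot v}.
\label{eq:gibbs}
\end{equation}
Put $V=\sum_i\bar\Lambda_iv_i^2$. Bernoulli's inequality gives
\[
(1+v_i)^b\ge(1+v_i)\big(1+(b-1)v_i\big)=1+bv_i+(b-1)v_i^2 .
\]
Since $\sum_i\bar\pi_i(1+v_i)^b=1$ and $b\ge2$, it follows that $\bar\Lambda\cdot v\le-V/2$.

Next, $z=(\Lambda_S-\Lambda_B)\cdot v$ satisfies $z^2\le\chi^2V$ by Cauchy--Schwarz. With $\ell=\log\frac{1-f}{f}$, the Kearns--Saul inequality~\cite{KS} states that
$(1-f)e^{-fz}+fe^{(1-f)z}\le\exp[(1-2f)z^2/(4\ell)]$ for all real $z$. Therefore
\[
G\le\exp\left[-V\left(\frac12-\frac{\chi^2}{4\ell}\right)\right],
\]
which is below one unless $v=0$. By Eq.~\eqref{eq:gibbs}, a minimum needs $\pi(r)=\bar\pi$ for almost all $r$. The loss is then $\loss_0+\beta\av{D_\text{KL}}$, so $q(r|k)=p(r)$.
\end{proof}

For the value $\beta=0.1$ used in Ref.~\cite{DVAE}, the first condition reads $n\ge20$. The second holds for any pair of classes at small enough $f$, and at $f=0.01$ it covers $\chi^2\le9$. The proposition does not address smaller $\beta n$, or the $p_T$-weighted images of that study.

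\subsubsection*{Density tagging}

Density scores can prefer simple outliers to the training data and depend on the data representation~\cite{Nalisnick,LeLan}. For count images, even a perfectly learned density fails in this way.

\begin{proposition}\label{prop:density}
Let $\Lambda_{S,i}\le\Lambda_{B,i}<1$ for all $i$, with $\Lambda_S\ne\Lambda_B$. Then the score $-\log p(k)$ has $\AUC<1/2$. This includes training on pure background.
\end{proposition}

\begin{proof}
Let $e_i$ be the image with a single emission in pixel $i$. We have $p(k+e_i)/p(k)=\av{\Lambda_i|k}/(k_i+1)<1$, so the score increases strictly with each count. A background jet can be generated by adding independent Poisson emissions with mean $\Lambda_B-\Lambda_S$ to a signal jet. This never lowers the score, and raises it with positive probability.
\end{proof}

%======================================================================
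\section{Latent spaces with a readout}
\label{sec:readout}

A good fit to $p$ does not by itself tell a network how to divide $p$ into classes. We supply the missing structure by asking that the label can be read from the noiseless pattern $\Lambda$.

\subsubsection*{Readouts and modes}

We write a polynomial with symmetric coefficients and define its norm by
\[
h(\Lambda)=\sum_l\frac1{n^l}\sum_{i_1\dots i_l}h_{i_1\dots i_l}\Lambda_{i_1}\cdots\Lambda_{i_l},
\qquad
\|h\|=\sum_l\max_{i_1\dots i_l}|h_{i_1\dots i_l}| .
\]
Then $|h(\Lambda)|\le\|h\|$ for $|\Lambda|\le n$, and $\|gh\|\le\|g\|\,\|h\|$.

Fix a degree $m\ge1$ and a bound $L\ge1$. A \emph{readout} is a set of polynomials $\psi_1,\dots,\psi_R$ of degree at most $m$, with $\|\psi_j\|\le L$ and $\sum_j\psi_j\equiv1$. Its \emph{defect} in a labelled model is
\begin{equation}
\zeta=\sum_j\av{\big|\psi_j(\Lambda)-\ind\{c=j\}\big|}.
\label{eq:defect}
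\end{equation}
The readout is \emph{exact} if $\zeta=0$. This is a condition on the hidden patterns only. The observed classes may overlap everywhere, and no anchor pixel is required.

Colour coherence provides an example. Suppose some pixels only resolve the total colour charge of the jet. Their summed intensity is proportional to $C_F$ or $C_A$, whatever the rest of the jet looks like. An affine function of this sum is an exact quark--gluon readout with $m=1$.

We also need to say what makes a class a single class. Three fixed patterns can be grouped into two classes in three ways, all with the same unlabelled data. To exclude such cases we call class $c$ a \emph{$\gamma$-mode}, with $0<\gamma\le1$, if
\begin{equation}
\av{h^2(1-h)^2}_c\ge\gamma\,\min\left\{\av{h^2}_c,\av{(1-h)^2}_c\right\}
\quad\text{for all polynomials $h(\Lambda)$ of degree $\le m$.}
\label{eq:mode}
\end{equation}
In words, a polynomial that is nearly binary on the class must be nearly constant on it. The following lemma, proved in Appendix~\ref{app:modes}, shows that both conditions hold for broad families.

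\begin{lemma}\label{lem:modes}
\begin{enumerate}
\item[(a)] If the affine hulls of the $R\ge2$ latent class supports are pairwise disjoint, there is an exact readout with $m=R-1$ and some finite $L$.
\item[(b)] If $\Lambda$ is fixed within a class, or has a density on its affine hull, the class is a $\gamma$-mode for every $m$, with some $\gamma>0$.
\item[(c)] If all linear projections of $\Lambda$ are unimodal within a class, it is a $\gamma$-mode for $m=1$ and $\gamma=1/96$, in any dimension.
\end{enumerate}
\end{lemma}

Two affine spaces in general position are disjoint when their dimensions add to less than $d$. Part (b) includes linear images of all Dirichlet distributions, and part (c) includes all log-concave distributions.

\subsubsection*{Removing emissions}

From now on we compare two labelled models, the truth and a network. Network quantities carry a hat. We measure the distance between their unlabelled densities by the Hellinger distance $H$,
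\[
H^2=\sum_x\left(\sqrt{p(x)}-\sqrt{\hat p(x)}\right)^2 .
\]
For a bounded function $Z(c,\Lambda)$ we define the reweighted density
\[
\Phi[Z](x)=p(x)\av{Z|x},
\]
and $\hat\Phi[Z]$ in the same way. The map $\Phi$ is linear and satisfies
\[
\sum_x\Phi[Z](x)=\av Z,\qquad \|\Phi[Z]\|_1\le\av{|Z|},\qquad \Phi[\ind\{c=j\}]=f_jp_j .
\]
For polynomials in $\Lambda$, the reweighted density is fixed by $p$ alone. This is the Poisson identity of Robbins~\cite{Robbins}, which we need in a quantitative form.

\begin{lemma}\label{lem:lower}
Let $A=2e^{8m^2/n}$. Every polynomial $g$ of degree at most $4m$ satisfies
\[
\|\Phi[g]-\hat\Phi[g]\|_1\le A\,\|g\|\,H .
\]
\end{lemma}

\begin{proof}
Define $(\mathsf a_ip)(y,k)=(k_i+1)\,p(y,k+e_i)$. Since $\Lambda_i\Pois(k|\Lambda)=(k_i+1)\Pois(k+e_i|\Lambda)$, we have $\Phi[g]=g(\mathsf a)p$ and $\hat\Phi[g]=g(\mathsf a)\hat p$.

There are $(|k|)_l=|k|(|k|-1)\cdots(|k|-l+1)$ ordered ways to remove $l$ emissions from a jet. This gives the first step in
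\[
\sum_{i_1\dots i_l}\|\mathsf a_{i_1}\cdots\mathsf a_{i_l}(p-\hat p)\|_1
=\sum_x(|k|)_l\,|p(x)-\hat p(x)|
\le H\left(\av{(|k|)_l^2}_p^{1/2}+\av{(|k|)_l^2}_{\hat p}^{1/2}\right).
\]
The second step is Cauchy--Schwarz. At fixed $\Lambda$ the multiplicity $|k|$ is Poisson with mean $|\Lambda|\le n$, so
\[
\av{(|k|)_l^2\,\big|\,\Lambda}=\sum_{s=0}^l\binom ls^2s!\,|\Lambda|^{2l-s}\le n^{2l}e^{l^2/n}.
\]
We multiply by $n^{-l}\max|g_{i_1\dots i_l}|$ and sum over $l\le4m$.
\end{proof}

\subsubsection*{Latent-space tagging}

The next theorem applies to any network that defines a labelled model, regardless of its architecture and training. The true readout need not be known, and the classes of the network need not be modes.

\begin{theorem}\label{thm:stability}
Let the truth have $R$ classes, each a $\gamma$-mode, and a readout with defect $\zeta$. Let the network have $\hat R$ labels and a readout with defect $\hat\zeta$. Define
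\begin{equation}
\delta=AH+\zeta+\hat\zeta,
\qquad
C=\max(R,\hat R,2)^2\,\frac{L^2(L+1)^2}{\gamma}.
\label{eq:constants}
\end{equation}
For each label $j$ there is a set $S_j$ of true classes such that
\begin{equation}
\Big\|\hat f_j\hat p_j-\sum_{c\in S_j}f_cp_c\Big\|_1\le C\delta .
\label{eq:stability}
\end{equation}
If all fractions $f_c$ and $\hat f_j$ exceed $C\delta$, the sets $S_j$ are non-empty and partition the true classes. In that case $\hat R\le R$, and for $\hat R=R$ the labels match the classes one to one.
\end{theorem}

\begin{proof}
Fix $j$ and write $h=\hat\psi_j$, $u=h(1-h)$ and $U=L(L+1)$, so that $\|u\|\le U$.

\emph{Step 1: the network readout is nearly binary on the truth.}
We have $|u|\le(L+1)|h-b|$ for both $b=0$ and $b=1$. The network average of $|u|$ is therefore at most $U\hat\zeta$. For any polynomial $g$ of degree at most $2m$, Lemma~\ref{lem:lower} gives
\begin{equation}
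\|\Phi[gu]\|_1\le\|\hat\Phi[gu]\|_1+A\|g\|UH\le\|g\|\,U\delta .
\label{eq:step1}
\end{equation}

\emph{Step 2: it selects whole classes.}
For $g=u$, Eq.~\eqref{eq:step1} implies $\av{u^2}\le U^2\delta$. Let $S_j$ contain the classes with $\av{(1-h)^2}_c<\av{h^2}_c$, and put $\varphi_j=\ind\{c\in S_j\}$. Averaging Eq.~\eqref{eq:mode} over the classes, we find
\begin{equation}
\av{(h-\varphi_j)^2}\le U^2\delta/\gamma .
\label{eq:step2}
\end{equation}

\emph{Step 3: the error is linear in $\delta$.}
Applying Cauchy--Schwarz to Eq.~\eqref{eq:step2} would only give an error of order $\sqrt\delta$. Instead we use the identity
\begin{equation}
h-\varphi_j=(1-2\varphi_j)\left[u+(h-\varphi_j)^2\right],
\label{eq:identity}
\end{equation}
which can be checked for $\varphi_j=0$ and $\varphi_j=1$. The true readout provides the polynomial
\[
g=\sum_{c\notin S_j}\psi_c-\sum_{c\in S_j}\psi_c,
\qquad \|g\|\le RL,\qquad \av{|1-2\varphi_j-g|}\le\zeta .
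\]
Inserting Eqs.~\eqref{eq:step1} and~\eqref{eq:step2} into Eq.~\eqref{eq:identity} gives
\[
\|\Phi[h-\varphi_j]\|_1\le\|\Phi[gu]\|_1+U\zeta+\av{(h-\varphi_j)^2}
\le\left(RLU+U+U^2/\gamma\right)\delta .
\]
On the network side,
\[
\|\hat f_j\hat p_j-\Phi[h]\|_1\le\|\hat f_j\hat p_j-\hat\Phi[h]\|_1+\|\hat\Phi[h]-\Phi[h]\|_1\le\hat\zeta+ALH\le L\delta .
\]
Since $L\le U$ and $L+U\le U^2$, the two bounds add up to at most $(R+2)U^2\delta/\gamma\le C\delta$. As $\Phi[\varphi_j]=\sum_{c\in S_j}f_cp_c$, this proves Eq.~\eqref{eq:stability}.

\emph{Step 4: the partition.}
An empty $S_j$ would imply $\hat f_j\le C\delta$. From $\sum_j\hat\psi_j\equiv1$, Eq.~\eqref{eq:step2} and Minkowski's inequality we obtain
\[
\Big\langle\Big(1-\sum_j\varphi_j\Big)^2\Big\rangle\le\hat R^2U^2\delta/\gamma\le C\delta .
\]
A class that lies in none or in several of the $S_j$ would contribute at least $f_c>C\delta$ to the left side.
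\end{proof}

Polynomials that vanish on subspaces~\cite{GPCA} and nearly two-valued projections~\cite{Pena} are established clustering tools. The new element is Step 3, which together with Lemma~\ref{lem:lower} controls the full class densities at linear order. The constant involves neither $d$, nor the latent dimension, nor the range of $y$.

We now use the posterior probability of a label as the latent score,
\begin{equation}
\hat r_c(x)=\hat f_c\hat p_c(x)/\hat p(x),
\label{eq:score}
\end{equation}
with an arbitrary value where $\hat p(x)=0$.

\begin{corollary}\label{cor:roc}
In Theorem~\ref{thm:stability}, let $\hat R=R\geq 2$, let all fractions exceed $C\delta$, and number the labels to match the classes. Take any class $c$ as the signal, with $f=f_c$, and all others as the background. Then $|\hat f_c-f|\le C\delta$, and the score $\hat r_c$ satisfies
\begin{equation}
\epsilon_S\!\left(\epsilon_B+\frac{4C\delta}{1-f}\right)\ge\epsilon_S^*(\epsilon_B)-\frac{2C\delta}{f},
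\qquad
\AUC\ge\AUC^*-\frac{4C\delta}{f(1-f)} .
\label{eq:roc}
\end{equation}
The first bound holds for all $\epsilon_B$, with $\epsilon_S=1$ for arguments above one.
\end{corollary}

\begin{proof}
The bound on $\hat f_c$ follows by summing over $x$ in Eq.~\eqref{eq:stability}. For non-negative functions $q,\hat q$ with total weights $w,\hat w>0$ we have $\frac12\|q/w-\hat q/\hat w\|_1\le\|q-\hat q\|_1/w$. We also have $\|p-\hat p\|_1\le2H\le\delta$. The total variation distances between the true and learned signal and background densities therefore obey
\[
\tau_S\le C\delta/f,\qquad\tau_B\le2C\delta/(1-f).
\]
Take the optimal selection at $\epsilon_B$. Under the learned densities its signal efficiency is at least $\epsilon_S^*-\tau_S$, and its background efficiency is at most $\epsilon_B+\tau_B$. By the Neyman--Pearson lemma for the learned densities, some cut on $\hat r_c$ does at least as well. Under the true densities this cut has a signal efficiency of at least $\epsilon_S^*-2\tau_S$ and a background efficiency of at most $\epsilon_B+2\tau_B$. This is the first bound. Integrating it gives $\AUC\ge\AUC^*-2\tau_S-2\tau_B$, and hence the second.
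\end{proof}

Nothing in this statement depends on which class is more complex. It also tells us which latent coordinate is the anomaly score. The label with the smallest $\hat f_c$ belongs to the rarest class, as soon as that class is rarer than the others by more than $2C\delta$.

%======================================================================
\section{Readout-VAE}
\label{sec:rvae}

It remains to build a network for which $\delta$ is small after training on $N$ independent, unlabelled jets. We assume that $y$ takes $Y$ values and that the true patterns are combinations of at most $K$ topics,
\begin{equation}
\Lambda=W\theta,\qquad\theta_s\ge0,\qquad\sum_{s=1}^K\theta_s=1 .
\label{eq:topics}
\end{equation}
The unknown $d\times K$ matrix $W$ is non-negative, with column sums at most $n$. The simplex plays the same role as in the DVAE, but the distribution of $\theta$ is unknown and has no parametric form. The classes may share topics.

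\subsubsection*{Loss and network}

The Readout-VAE (RVAE) has a linear decoder $\hat W$, with the same constraints as $W$, and a learned discrete prior on the simplex. The prior consists of $M$ points $\hat\theta_\mu$ with weights $w_\mu$. Each point carries a fixed label $c_\mu$ and a fixed value $y_\mu$, with equally many points for each of the $RY$ combinations. We require each label to have a total weight of at least $f_0$. With $\hat\Lambda_\mu=\hat W\hat\theta_\mu$, the network density and the encoder are
\begin{equation}
\hat p(y,k)=\sum_{\mu:\,y_\mu=y}w_\mu\Pois(k|\hat\Lambda_\mu),
\qquad
q(\mu|y,k)=\frac{\ind\{y_\mu=y\}\,w_\mu\Pois(k|\hat\Lambda_\mu)}{\hat p(y,k)} .
\label{eq:network}
\end{equation}
The encoder is a linear layer in $k$ followed by a softmax, with weights tied to the decoder. It is the exact posterior, so the negative ELBO at $\beta=1$ equals $-\log\hat p(x)$. The score $\hat r_c$ is the sum of $q(\mu|x)$ over the points with label $c$.

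Finally, the network learns a readout $\hat\psi$. The loss is
\begin{equation}
\loss=-\frac1N\sum_{\text{jets}}\log\hat p(x)+\hat\zeta,
\qquad
\hat\zeta=\sum_\mu w_\mu\sum_j\left|\hat\psi_j(\hat\Lambda_\mu)-\ind\{c_\mu=j\}\right| .
\label{eq:loss}
\end{equation}
The first term reconstructs the jets from the latent space. The second reconstructs the network's own labels from its decoded patterns. No truth label enters either term. We choose
\[
T=\lceil2n+2\log N\rceil,\qquad
M=RY\left[\binom{T+K-1}{K-1}+1\right],\qquad
P=Kd+M(K+1),
\]
where $P$ counts the parameters of $\hat p$.

\subsubsection*{Anomaly detection}

\begin{theorem}\label{thm:rate}
Let the jets follow Eqs.~\eqref{eq:model} and~\eqref{eq:topics}, with $R\ge2$ classes that are $\gamma$-modes and have an exact readout. For $\eta\ge0$ define
\begin{equation}
\delta_N=(A+1)\sqrt{2\eta+\frac{8P\log(6n^2PN)}{N}},
\label{eq:deltaN}
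\end{equation}
and suppose that $C\delta_N<f_0\le\min_cf_c$. With probability at least $1-2/N$, every RVAE whose loss is within $\eta$ of the infimum has $\delta\le\delta_N$. Up to a permutation of its labels, it then satisfies Eq.~\eqref{eq:roc} with $\delta_N$ in place of $\delta$, for all classes simultaneously.
\end{theorem}

\begin{proof}
We adapt the standard moment-matching and bracketing arguments for mixture likelihoods~\cite{GvdV,WongShen}.

\emph{Step 1: a reference network.}
For $|k|\le T$, the function $\Pois(k|W\theta)$ is $e^{-|W\theta|}$ times a polynomial in $\theta$ of degree at most $T$. On the simplex these functions lie in a space of dimension $\binom{T+K-1}{K-1}$. By Carath\'eodory's theorem, the distribution of $\theta$ at fixed $(c,y)$ can be replaced by one on $M/(RY)$ points of its compact support, without changing any of their averages.

Together with the true $W$, the true probabilities of $(c,y)$ and the true readout, these points define an admissible RVAE. It has $\hat\zeta=0$, because by continuity the readout is exact on the support of each class. It reproduces $p(y,k)$ whenever $|k|\le T$.

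A jet has $|k|>T$ with probability at most $e^{-T}\av{e^{|k|}}\le e^{2n-T}\le N^{-2}$. Hence, with probability at least $1-1/N$, the reference network has the true likelihood on the whole training sample. Any network within $\eta$ of the infimum then satisfies
\begin{equation}
\frac1N\sum_{\text{jets}}\log\frac{\hat p(x)}{p(x)}\ge\hat\zeta-\eta .
\label{eq:basic}
\end{equation}

\emph{Step 2: a finite set of upper bounds.}
Round all entries of $\hat W$, $\hat\theta_\mu$ and $w_\mu$ up to multiples of $\rho=1/(4nPN)$, and mark the results with $+$. There are at most $\mathcal N=(6n^2PN)^P$ outcomes. The patterns increase in every pixel, with
\[
|\Lambda^+_\mu|-|\hat\Lambda_\mu|\le d\rho(1+K\rho)+nK\rho\le(2d+nK)\rho .
\]
Therefore
\[
\hat p(y,k)\le p^+(y,k)\equiv e^{(2d+nK)\rho}\sum_{\mu:\,y_\mu=y}w^+_\mu\Pois(k|\Lambda^+_\mu).
\]
Since $2d+nK+M\le2nP$, the total weight of $p^+$ is at most $e^{1/(2N)}\le1+1/N$.

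\emph{Step 3: concentration.}
Let $H_+^2=\sum_x(\sqrt{p^+}-\sqrt p)^2$. For each fixed $p^+$,
\[
\Big\langle\prod_{\text{jets}}\sqrt{p^+(x)/p(x)}\Big\rangle=\Big(\sum_x\sqrt{p^+p}\Big)^N\le\exp\frac{1-NH_+^2}{2}.
\]
By Markov's inequality and a union bound, with probability at least $1-1/N$ all $p^+$ satisfy
\[
\frac1N\sum_{\text{jets}}\log\frac{p^+(x)}{p(x)}\le-H_+^2+\frac{1+2\log(N\mathcal N)}{N}.
\]
Combined with Eq.~\eqref{eq:basic} and $\hat p\le p^+$, this gives $H_+^2+\hat\zeta\le\eta+[1+2\log(N\mathcal N)]/N$. Moreover, $\sum_x(\sqrt{p^+}-\sqrt{\hat p})^2\le\sum_x(p^+-\hat p)\le1/N$, so $H^2\le2H_+^2+2/N$. We arrive at
\[
H^2+\hat\zeta\le2\eta+\frac{4+4\log(N\mathcal N)}{N}\le\left(\frac{\delta_N}{A+1}\right)^2 .
\]
The right side is below one, because $C\delta_N<1$. Thus $H$ and $\hat\zeta$ are both at most $\delta_N/(A+1)$, and $\delta=AH+\hat\zeta\le\delta_N$. All true and learned fractions are at least $f_0>C\delta_N$, so Corollary~\ref{cor:roc} applies.
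\end{proof}

For two classes the signal fraction need not be known. We can set $f_0=2C\delta_N$, since the AUC bound is trivial for fractions below this value. Keeping $n,K,Y,m,L,\gamma$ fixed and taking $\eta=O(P/N)$, we find for every $f\le1/2$, with probability at least $1-2/N$,
\begin{equation}
\AUC^*-\AUC=O\left(\frac{\sqrt{\big(d+\log^{K-1}N\big)\log(dN)}}{f\sqrt N}\right).
\label{eq:rate}
\end{equation}
The unknown variation inside the classes costs only the additive term $\log^{K-1}N$.

The examples of Section~\ref{sec:problem} are covered with $K=R=2$, $m=1$ and $\gamma=1/4$. Take a pair of classes as in Proposition~\ref{prop:density}, with $f$ and $\beta$ as in Proposition~\ref{prop:dvae}, and let $N\to\infty$. Then
\[
\AUC_\text{density}<\AUC_\text{DVAE}=\frac12<\AUC_\text{RVAE}=\AUC^* .
\]
For every other sample covered by Theorem~\ref{thm:rate}, the RVAE is asymptotically at least as good as any competing score.

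\subsubsection*{Knowing the background}

One might expect to improve on Eq.~\eqref{eq:rate} with a background template, as in weakly supervised searches. In the worst case, the possible gain is limited to constants and logarithms.

\begin{theorem}\label{thm:lower}
Let $d\ge3$, $N\ge1$ and $0<f\le1/2$. There is a background and a finite family of signals, all satisfying the model assumptions with $K=R=2$, $Y=m=1$, $n=3$, $L=5$ and $\gamma=1/4$, with the following property. For every method that constructs a score from $N$ unlabelled jets, the exact background density and the value of $f$, some signal in the family has
\[
\av{\AUC^*-\AUC}\ge2\cdot10^{-6}\,\min\left\{1,\frac{\sqrt d}{f\sqrt N}\right\}.
\]
The average is over the training sample and any randomness of the method.
\end{theorem}

\begin{proof}
We use Assouad's method~\cite{Tsybakov}. Take a pixel $0$ and $J=\lfloor(d-1)/2\rfloor\ge d/4$ pairs of pixels $(l,\pm)$, leaving any remaining pixel empty. For signs $\sigma\in\{\pm1\}^J$ and $t^2=\min\{1,J/(120Nf^2)\}$, define the fixed patterns
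\[
\Lambda_{B,0}=1,\quad\Lambda_{B,(l,\pm)}=\frac1{2J},
\qquad\qquad
\Lambda^\sigma_{S,0}=2,\quad\Lambda^\sigma_{S,(l,\pm)}=\frac{1\pm t\sigma_l}{2J}.
\]
The readout $\psi_S=\Lambda_0-1$, $\psi_B=2-\Lambda_0$ is exact and has norms $4$ and $5$.

\emph{Step 1: the signs cannot be learned.}
Poisson densities satisfy
\[
\sum_k\frac{\Pois(k|\Lambda)\Pois(k|\Lambda')}{\Pois(k|\Lambda_B)}
=\exp\sum_i\frac{(\Lambda_i-\Lambda_{B,i})(\Lambda'_i-\Lambda_{B,i})}{\Lambda_{B,i}} .
\]
Let $\sigma$ and $\sigma'$ differ in one sign. The data densities are at least $p_B/2$, so
\[
D_\text{KL}(p^{\sigma'},p^\sigma)\le\sum_k\frac{(p^{\sigma'}-p^\sigma)^2}{p^\sigma}
\le4f^2e^{1+t^2}\left(1-e^{-2t^2/J}\right)\le\frac{60f^2t^2}{J}\le\frac1{2N}.
\]
By Pinsker's inequality, the two $N$-jet samples are within total variation distance $1/2$. For uniformly random $\sigma$, any guess of $\sigma_l$ is therefore wrong with probability at least $1/4$.

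\emph{Step 2: wrong signs cost AUC.}
Consider the $2J$ jets with a single emission in one of the paired pixels. Half of them are enhanced in the signal by $1+t$, and half are suppressed by $1-t$. Rank them by the score, breaking ties at random. Guess each $\sigma_l$ from the order of its two jets, and let $E$ be the number of wrong guesses. Step 1 gives $\av E\ge J/4$.

Suppose $b$ enhanced jets are in the lower half of the ranking. Then $b$ suppressed jets are in the upper half. Each wrong guess involves one of these $2b$ jets, so $b\ge E/2$. At least $b^2$ pairs of an enhanced and a suppressed jet are ordered incorrectly, and $\av{b^2}\ge J^2/64$.

The AUC is a sum over pairs of jets, and the likelihood ratio maximizes every term. An incorrectly ordered pair $x,x'$ lowers it by $|p_S(x)p_B(x')-p_S(x')p_B(x)|$, which here equals $e^{-5}t/(2J^2)$. Averaged over $\sigma$, the deficit is thus at least $e^{-5}t/128$. The claim follows from $t\ge\frac1{22}\min\{1,\sqrt d/(f\sqrt N)\}$.
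\end{proof}

Let $S=fN$ be the expected number of signal jets. Eq.~\eqref{eq:rate} and Theorem~\ref{thm:lower} show that
\[
S/\sqrt N\gg\sqrt d
\]
is necessary and, up to logarithms, sufficient to learn the optimal tagger uniformly over signals. Individual signals can be easier. The lower bound applies to the idealized anomaly detector and to any network trained with pure background, while the RVAE attains the upper bound without this information.

%======================================================================
\section{Outlook}
\label{sec:outlook}

We have asked when a latent space can be trusted to separate signal from background. For conditionally independent emissions, neither a fixed Dirichlet prior nor an exact density is sufficient, and both can fail completely for a rare signal.

A readout solves this problem. Any network that fits the unlabelled data and can recover its own labels from its decoded patterns must have learned the true classes, with an error linear in the quality of the fit. The RVAE consequently converges to the Neyman--Pearson tagger in both directions. It also measures the class fractions, identifies the anomalous label and reproduces the distribution of each class. Its worst-case rate matches, up to logarithms, the best possible with a perfectly known background.

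These statements have limits. They rely on Eq.~\eqref{eq:model} and on a low-degree readout, and we have not shown that simulated or measured top and QCD jets satisfy either. We therefore claim no improvement on the published AUC values for that benchmark. Violations of the model at a level comparable to $f$ could imitate a rare class. The signal has to be present in the training sample, and the number of classes and the bounds $n,K,m,L,\gamma$ are inputs. The loss is not convex, and Theorem~\ref{thm:rate} quantifies the effect of an optimization error without guaranteeing that it is small. Finally, our constants establish convergence and scaling, but are too large to give useful numbers for $10^5$ jets. A numerical study on Lund-plane counts is the natural next step.

\appendix
%======================================================================
\section{Examples of readouts and modes}
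\label{app:modes}

Here we prove the three parts of Lemma~\ref{lem:modes}.

\subsubsection*{Disjoint affine hulls}

If two affine spaces are disjoint, their difference set is an affine space that misses the origin. Some linear function equals one on this set. After adding a constant, we obtain an affine function $\ell_{cc'}$ that equals one on the hull of class $c$ and zero on the hull of class $c'$. The polynomials $\psi_c=\prod_{c'\ne c}\ell_{cc'}$ for $c<R$ and $\psi_R=1-\sum_{c<R}\psi_c$ form an exact readout of degree at most $R-1$. This proves (a).

\subsubsection*{Classes with a density}

The polynomials of degree at most $m$, restricted to the affine hull, form a finite-dimensional space. A non-zero element vanishes only on a null set. Hence $\av{g^2}_c^{1/2}$ is a norm, and $\av{g^2h^2}_c>0$ for non-zero $g$ and $h$. Compactness of the unit sphere gives
\[
\av{g^2h^2}_c\ge\kappa\av{g^2}_c\av{h^2}_c
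\]
for some $\kappa>0$. For a fixed pattern this holds with $\kappa=1$. Now set $g=1-h$. Since $h^2+(1-h)^2\ge1/2$, the larger factor on the right is at least $1/4$. This proves (b), with $\gamma=\kappa/4$.

\subsubsection*{Unimodal classes}

Let $h$ be affine, so that $h(\Lambda)$ is unimodal with some mode $h_0$. Exchanging $h$ and $1-h$ if necessary, we can assume $h_0\le1/2$. Khinchine's theorem~\cite{Unimodal} states that $h$ is distributed as $h_0+\xi Z$, with $\xi$ uniform on $[0,1]$ and independent of $Z$. It suffices to show $\av{h^2(1-h)^2}\ge\av{h^2}/96$ at fixed $Z$.

Put $t=\sqrt{12}\,(\xi-1/2)$, which is symmetric with $\av{t^2}=1$ and $\av{t^4}=9/5$. Write $h=a+bt$ and $1-h=a'+b't$. Then
\[
\av{h^2(1-h)^2}=(aa'+bb')^2+(ab'+ba')^2+\tfrac45b^2b'^2 .
\]
Let $\phi$ and $\phi'$ be the polar angles of $(a,b)$ and $(a',b')$, and set $u=\cos(\phi-\phi')$ and $v=\cos(\phi+\phi')$. The right side equals $(a^2+b^2)(a'^2+b'^2)$ times
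\[
u^2+1-v^2+\tfrac15(u-v)^2\ \ge\ 1-\tfrac56v^2\ \ge\ \tfrac16 ,
\]
where we minimized over $u$. Evaluating $1-h$ at $\xi=0$ gives
\[
\tfrac14\le(1-h_0)^2=(a'-\sqrt3\,b')^2\le4(a'^2+b'^2).
\]
Since $a^2+b^2=\av{h^2}$, this proves (c).

\end{document}
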